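\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cyc}{\equiv_{\rm cyc}}

\begin{document}

\title{A short proof of the Torelli theorem for graphs and tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caporaso and Viviani determined when two graphs, or two metric graphs, have the same Albanese torus. We give a short and self-contained proof of their theorem. The torus is a lattice with the quadratic form $\sum l(e)x_e^2$. Splitting a lattice vector into summands as cheaply as possible turns this form into the norm $\sum l(e)|x_e|$, and the edges, with their lengths, are read off from the hyperplanes along which this norm bends. The converse follows from a dimension count.
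\end{abstract}

\maketitle

\section{Introduction}

A finite graph $\Gamma$, like a compact Riemann surface, has a torus built from its first homology. This is the Albanese torus $\Alb(\Gamma)$ of M.~Kotani and T.~Sunada \cite{KS}. When the edges are given lengths, the same construction produces the principally polarized Jacobian of a tropical curve \cite{MZ}. In both settings there is a Torelli problem.

\begin{prob}
How much of a graph, or of a metric graph, is determined by its Albanese torus?
\end{prob}

The answer is due to L.~Caporaso and F.~Viviani \cite[Thms.~3.1.1, 4.1.9, 4.1.10]{CV}. The torus of a graph determines exactly the cyclic equivalence class of the graph obtained by contracting its separating edges. The torus of a metric graph determines exactly the cyclic equivalence class of its $3$-edge connectivization. These are Theorems~\ref{main} and~\ref{mainl} below, and the purpose of this paper is to give them a simpler proof. The strong forms for $3$-connected graphs and curves are Corollaries~\ref{maincor} and~\ref{maint}.

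Here is the idea. Each edge $e$ defines a linear form $e^*$ on homology, and the metric of the torus is $Q=\sum l(e)(e^*)^2$. We must recover the summands from the sum. Squares of linear forms satisfy relations, such as $(x+y)^2+(x-y)^2=2x^2+2y^2$. Absolute values of non-proportional linear forms satisfy none, because each of them bends along its own hyperplane. So it is enough to pass from squares to absolute values, and this is done by the identity
\[
\sum_e l(e)\,|e^*(x)|=\min\Bigl\{\sum_i Q(x_i)\ :\ x=\sum_i x_i,\ \ x_i\in H_1(\Gamma,\Z)\Bigr\},
\]
valid for all $x\in H_1(\Gamma,\Z)$. It holds because $|n|\le n^2$ for every integer $n$, and every integral flow splits into cycles without cancellation.

Several proofs are already known. The one in \cite{CV} rests on the description of the Delaunay decomposition by a hyperplane arrangement, together with a theorem of Mumford in the metric case. It then compares lengths using pairs of cycles with prescribed intersection. For graphs without lengths, Su and Wagner \cite{SW} use totally unimodular matrices, inclusion--exclusion and Camion's lemma, and cover all regular matroids. Greene \cite{Gre} obtains a stronger theorem from characteristic covectors and a theorem of Elkies. Dancso and Garoufalidis \cite{DG} give a reconstruction algorithm based on Amini's description \cite{Ami} of the Voronoi cell. Earlier results are due to Artamkin \cite{Art}, for $3$-connected graphs, and to Watkins \cite{Wat}, for the dual problem on Laplacian matrices.

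The shortest earlier route that we know, and the closest to ours, is that of Chua, Kummer and Sturmfels \cite[Thm.~4.2]{CKS}; see also \cite[Sect.~6]{DSK} and \cite{Man}. It uses the vonorms and conorms of Conway and Sloane \cite{CS}. One finds the minimum of $Q$ on each class of the lattice modulo $2$ and takes the Fourier transform of the resulting function. One then identifies the binary matroid represented by the support of the transform with the cographic matroid of $\Gamma$. We too extract from $Q$ a minimum which is linear in the lengths. Ours, however, displays the integral forms $\pm e^*$ themselves, so there is no reduction modulo $2$, no transform, and no matroid to identify.

The ingredients are classical. The left side of the identity above is the stable norm of the metric graph (see \cite[Sect.~2]{BB}). The splitting of flows is also used in \cite{SW}, and the inequality $|n|\le n^2$ in \cite[Sect.~2]{Gre}. Half the stable norm is the support function of the Voronoi cell, which is known to be a zonotope (see \cite[Sect.~3]{CKS}). From that viewpoint our last step is the familiar fact that a zonotope determines its generators. What we contribute is the direct passage from $Q$ to this norm, which makes all polyhedral theory unnecessary. We are not aware of an earlier proof of the theorem along these lines.

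Section~\ref{prel} contains the definitions. Section~\ref{graphs} treats graphs, the heart of the argument being Subsection~\ref{stable}. Section~\ref{trop} treats metric graphs and tropical curves. The proofs of Theorems~\ref{main} and~\ref{mainl} quote no outside result, in either direction. The two corollaries use Whitney's theorem on $3$-connected graphs, as they do in \cite{CV}.

\section{Preliminaries}\label{prel}

\subsection{The Albanese torus}

Graphs are finite. They may be disconnected and may have loops and multiple edges. Orient the edges of a graph $\Gamma$, and write $s(e)$ and $t(e)$ for the source and target of $e$. For $A=\Z$ or $\R$, the group $H_1(\Gamma,A)$ is the kernel of
\[
\partial:A^{E(\Gamma)}\longrightarrow A^{V(\Gamma)},\qquad e\longmapsto t(e)-s(e).
\]
Its elements are called \emph{flows}, and its rank is denoted by $b_1(\Gamma)$. Let $e^*$ be the linear form on $H_1(\Gamma,\R)$ giving the coefficient of $e$. Reversing $e$ only changes the sign of $e^*$, so we may change the orientation at will.

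A \emph{metric graph} $(\Gamma,l)$ is a graph with a function $l:E(\Gamma)\to\R_{>0}$.

\begin{defi}
The \emph{Albanese torus} $\Alb(\Gamma,l)$ is $H_1(\Gamma,\R)/H_1(\Gamma,\Z)$, with the flat metric given by the quadratic form
\[
Q=\sum_{e\in E(\Gamma)}l(e)\,(e^*)^2 .
\]
We write $\Alb(\Gamma)$ when all lengths are $1$.
\end{defi}

An isomorphism $\Alb(\Gamma,l)\cong\Alb(\Gamma',l')$ is thus a linear isomorphism $H_1(\Gamma,\R)\to H_1(\Gamma',\R)$ which carries $H_1(\Gamma,\Z)$ onto $H_1(\Gamma',\Z)$ and $Q$ to $Q'$. Every isometry of the tori is of this form, up to a translation.

\subsection{Cycles and cyclic equivalence}

A \emph{cycle} is the edge set of a simple closed path; loops and pairs of parallel edges are cycles. Going once around a cycle gives a \emph{cycle flow}, with coefficients $\pm1$ on the cycle and $0$ elsewhere.

\begin{defi}
A bijection $\epsilon:E(\Gamma)\to E(\Gamma')$ is \emph{cyclic} if the cycles of $\Gamma'$ are exactly the images of the cycles of $\Gamma$. If there is one, the graphs are \emph{cyclically equivalent}, written $\Gamma\cyc\Gamma'$. We write $(\Gamma,l)\cyc(\Gamma',l')$ if there is one which preserves lengths.
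\end{defi}

\begin{lemma}\label{split}
Every $x\in H_1(\Gamma,\Z)$ is a sum of cycle flows in which each edge $e$ is used exactly $|e^*(x)|$ times. In particular, the cycles are the minimal nonempty supports of integral flows.
\end{lemma}

\begin{proof}
Orient $\Gamma$ so that $x$ has nonnegative coefficients. A vertex entered by an edge of the support of $x$ is also left by one. So if $x\ne0$, its support contains a directed cycle. Subtract this cycle and repeat. The last assertion follows, since no cycle properly contains another.
\end{proof}

\subsection{Connectivizations}

An edge is \emph{separating} if deleting it increases the number of connected components, that is, if it lies on no cycle. Two non-separating edges form a \emph{separating pair} if deleting both increases the number of components. A loop is never separating, and never belongs to a separating pair.

\begin{lemma}\label{forms}
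\begin{enumerate}[(i)]
\item If $e$ is separating, then $e^*=0$. Otherwise $e^*$ maps $H_1(\Gamma,\Z)$ onto $\Z$.
\item Two distinct non-separating edges $e,f$ form a separating pair if and only if $e^*=\pm f^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because cycle flows span homology. For (ii), the pair is separating if and only if $f$ is separating in $\Gamma\smallsetminus e$. By (i), this means that $f^*$ vanishes on $H_1(\Gamma\smallsetminus e,\R)=\ker e^*$, that is, $f^*$ is a multiple of $e^*$. Again by (i), the factor must be $\pm1$.
\end{proof}

\begin{defi}\label{conn}
Consider the following operations on a metric graph.
\begin{enumerate}[(A)]
\item Contract a separating edge.
\item Contract one edge of a separating pair, and add its length to that of the other.
\end{enumerate}
Applying (A) as long as possible gives the \emph{$2$-edge connectivization} $\Gamma^2$. Applying then (B) as long as possible gives a \emph{$3$-edge connectivization} $(\Gamma^3,l^3)$.
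\end{defi}

\begin{lemma}\label{contract}
Operations {\rm (A)} and {\rm (B)} do not change the Albanese torus. The forms $e^*$ are nonzero on $\Gamma^2$. On $\Gamma^3$ they are nonzero and pairwise distinct up to sign.
\end{lemma}

\begin{proof}
If $e$ is not a loop, its coefficient in a flow is determined by the other coefficients, through the equation $\partial x=0$ at one of its ends. Hence forgetting this coefficient identifies the real and integral flows of $\Gamma$ with those of the contraction $\Gamma/e$, and leaves the other forms $f^*$ unchanged. By Lemma~\ref{forms}, (A) removes a zero term of $Q$, and (B) collects two like terms. The same lemma describes when the operations stop.
\end{proof}

\begin{remark}
So $\Gamma^3$ keeps one edge from each class of non-separating edges having the same form up to sign, and $l^3$ gives that edge the total length of the class. In \cite[Def.~4.1.7]{CV} the function $l^3$ is defined in the same way from the \emph{C1-sets}. To see that the definitions agree, we may take $\Gamma$ connected and without separating edges. A C1-set is then a set $S$ of edges such that $b_1(\Gamma)-b_1(\Gamma\smallsetminus S)=1$ and $\Gamma\smallsetminus S$ has no separating edge. The first condition says that the forms $e^*$, $e\in S$, span a line. The second says that no other edge has its form on this line. So the C1-sets are our classes.
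\end{remark}

\subsection{$3$-connected graphs}

This subsection is needed only for Corollaries~\ref{maincor} and~\ref{maint}. A graph is \emph{$3$-connected} if it has at least four vertices, has no loops, and stays connected when at most two vertices are deleted. Such a graph has no separating edge or pair. Loops have to be excluded, since moving a loop to another vertex does not change the torus.

\begin{thm}[{Whitney \cite{Whi}; see \cite[Sect.~5.3]{Oxl}}]\label{whitney}
If $\Gamma$ is $3$-connected and $\Gamma'$ is connected, every cyclic bijection $E(\Gamma)\to E(\Gamma')$ is induced by an isomorphism of graphs.
\end{thm}

\begin{lemma}\label{last}
Let $\Gamma$ be connected.
\begin{enumerate}[(i)]
\item If all valences are at least $2$ and $\Gamma^2$ is $3$-connected, then $\Gamma=\Gamma^2$.
\item If all valences are at least $3$ and $\Gamma^3$ is $3$-connected, then $\Gamma=\Gamma^3$.
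\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, let $G\to G/e$ be the last contraction performed. The vertices of $G$ split into two sets $W_1,W_2$ joined by exactly $k$ edges, among them $e$, where $k=1$ for (A) and $k=2$ for (B). Contractions preserve the bound on valences, so all valences in $G$ exceed $k$. Since $G/e$ is $3$-connected, $G$ has no loops and has at least five vertices. Hence each $W_i$ has at least two vertices, and one of them, say $W_1$, has at least three. Delete from $G/e$ the images of the ends in $W_1$ of the $k$ edges. Some vertex of $W_1$ and some vertex of $W_2$ survive, and no path joins them. This is a contradiction.
\end{proof}

\section{Torelli theorem for graphs}\label{graphs}

\subsection{Statement of the theorem}

\begin{thm}[Caporaso--Viviani]\label{main}
Two graphs $\Gamma$ and $\Gamma'$ have isomorphic Albanese tori if and only if $\Gamma^2\cyc\Gamma'^2$.
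\end{thm}

\begin{cor}\label{maincor}
Suppose that $\Gamma$ is $3$-connected, and that $\Gamma'$ is connected and has no vertex of valence $1$. Then $\Alb(\Gamma)\cong\Alb(\Gamma')$ if and only if $\Gamma\cong\Gamma'$.
\end{cor}

\begin{proof}
If the tori are isomorphic, Theorems~\ref{main} and~\ref{whitney} give $\Gamma=\Gamma^2\cong\Gamma'^2$, and Lemma~\ref{last}(i) gives $\Gamma'^2=\Gamma'$. The converse is clear.
\end{proof}

For sufficiency in Theorem~\ref{main}, the only issue is that a cyclic bijection comes without signs. That signs can be supplied is well known \cite[Prop.~5]{BdlHN}. It is usually deduced from Whitney's classification of cyclic equivalences, as in \cite[Sect.~2]{DG}, or from the unique representability of regular matroids, as in \cite{SW}. A dimension count is enough.

\begin{prop}\label{signs}
Let $\Gamma$ and $\Gamma'$ have the same edge set $E$ and the same cycles, and let $\Gamma'$ be oriented. Then $\Gamma$ can be oriented so that $H_1(\Gamma,\R)=H_1(\Gamma',\R)$ in $\R^E$, and hence $H_1(\Gamma,\Z)=H_1(\Gamma',\Z)$.
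\end{prop}

\begin{proof}
Gluing the components of $\Gamma$ at one vertex changes neither cycles nor flows, so assume that $\Gamma$ is connected, with $n$ vertices. In any graph, $\#E-b_1$ is the largest size of a set of edges containing no cycle. Thus both homology spaces have codimension $n-1$ in $\R^E$.

For $v\in V(\Gamma)$, let $E_v$ be the set of non-loop edges of $\Gamma$ at $v$. It meets every cycle in an even number of edges. So there is a function $p_v:V(\Gamma')\to\{0,1\}$ which changes value exactly across the edges of $E_v$: count modulo $2$ the edges of $E_v$ on a path from a base vertex in each component of $\Gamma'$. Using the source and target maps $s',t'$ of $\Gamma'$, put
\[
a_v(e)=p_v(t'(e))-p_v(s'(e)).
\]
The vector $a_v\in\{0,\pm1\}^E$ has support $E_v$, and is orthogonal to $H_1(\Gamma',\R)$ for the standard scalar product.

These $n$ vectors lie in a space of dimension $n-1$, so there is a nontrivial relation $\sum_v\lambda_va_v=0$. At an edge $e$ with distinct ends $v_1,v_2$ in $\Gamma$, it reads
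\[
\lambda_{v_1}a_{v_1}(e)=-\lambda_{v_2}a_{v_2}(e).
\]
Since $\Gamma$ is connected, all the $|\lambda_v|$ are equal, and we may take them to be $1$. Orient each such $e$ towards the end $v$ with $\lambda_va_v(e)=1$. The vectors $\lambda_va_v$ are then the rows of the boundary matrix of $\Gamma$. Therefore $H_1(\Gamma',\R)\subset H_1(\Gamma,\R)$, and the dimensions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: sufficiency]
If $\Gamma^2\cyc\Gamma'^2$, then $\Alb(\Gamma^2)\cong\Alb(\Gamma'^2)$ by Proposition~\ref{signs}. Now apply Lemma~\ref{contract}.
\end{proof}

\subsection{The stable norm}\label{stable}

We allow arbitrary lengths here, so that the results also serve in Section~\ref{trop}. The \emph{stable norm} of $(\Gamma,l)$ is the function
\[
N=\sum_{e\in E(\Gamma)}l(e)\,|e^*|
\]
on $H_1(\Gamma,\R)$. It is determined by the Albanese torus:

\begin{lemma}\label{key}
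For every $x\in H_1(\Gamma,\Z)$,
\[
N(x)=\min\Bigl\{\sum_i Q(x_i)\ :\ x=\sum_i x_i,\ \ x_i\in H_1(\Gamma,\Z)\Bigr\}.
\]
\end{lemma}

\begin{proof}
As $|n|\le n^2$ for $n\in\Z$, every such decomposition satisfies
\[
N(x)\le\sum_i N(x_i)\le\sum_i Q(x_i).
\]
For the decomposition of Lemma~\ref{split}, each edge $e$ contributes $l(e)$ to exactly $|e^*(x)|$ of the terms $Q(x_i)$, so equality holds.
\end{proof}

For a nonzero linear form $u$ on $H_1(\Gamma,\R)$, let $w(u)$ be the total length of the edges $e$ with $e^*=\pm u$. Define $N'$ and $w'$ in the same way for $(\Gamma',l')$.

\begin{prop}\label{weights}
Identify $H_1(\Gamma,\R)$ with $H_1(\Gamma',\R)$ by an isomorphism $\Alb(\Gamma,l)\cong\Alb(\Gamma',l')$. Then $w=w'$.
\end{prop}

\begin{proof}
By Lemma~\ref{key}, $N=N'$ on the lattice, hence everywhere by homogeneity and continuity. Let $U$ consist of one form from each pair $\pm e^*$, where $e$ runs over the non-separating edges of both graphs. Then
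\[
\sum_{u\in U}\bigl(w(u)-w'(u)\bigr)\,|u|=N-N'=0 .
\]
Each $u\in U$ maps the lattice onto $\Z$, so no two are proportional, and their kernels are distinct hyperplanes. Given $u\in U$, choose a point of $\ker u$ on none of the other hyperplanes. Near this point every other term of the sum is linear, while $|u|$ is not. Hence $w(u)=w'(u)$. On forms outside $\pm U$, both functions vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{main}: necessity}\label{nec}

\begin{proof}
By Lemma~\ref{contract} we may assume that $\Gamma=\Gamma^2$ and $\Gamma'=\Gamma'^2$, so that all the forms $e^*$ are nonzero. Identify the homology spaces by an isomorphism of the tori. Since all lengths are $1$, Proposition~\ref{weights} says that each pair $\pm u$ comes from the same number of edges in both graphs. So there is a bijection $\epsilon:E(\Gamma)\to E(\Gamma')$ with $\epsilon(e)^*=\pm e^*$ for all $e$. It carries the support in $\Gamma$ of each integral flow onto its support in $\Gamma'$. By Lemma~\ref{split}, it is cyclic.
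\end{proof}

\begin{remark}
The proof shows that every isomorphism $\Alb(\Gamma^2)\cong\Alb(\Gamma'^2)$ is induced by a bijection of edges with signs. This refinement is due to Greene \cite{Gre}; see \cite[Sect.~2]{DG}.
\end{remark}

\section{Torelli theorem for metric graphs and tropical curves}\label{trop}

\subsection{Statement of the theorem}

\begin{thm}[Caporaso--Viviani]\label{mainl}
Let $(\Gamma^3,l^3)$ and $(\Gamma'^3,l'^3)$ be any $3$-edge connectivizations of the metric graphs $(\Gamma,l)$ and $(\Gamma',l')$. Then $\Alb(\Gamma,l)\cong\Alb(\Gamma',l')$ if and only if $(\Gamma^3,l^3)\cyc(\Gamma'^3,l'^3)$.
\end{thm}

Taking the two metric graphs equal, we see that the cyclic equivalence class of $(\Gamma^3,l^3)$ does not depend on the choices in Definition~\ref{conn}. It is called the \emph{$3$-edge connected class} of $(\Gamma,l)$.

As in \cite{CV}, tropical curves are compact, connected and of genus at least $2$. We use the dictionary of Mikhalkin and Zharkov \cite[Prop.~3.6, Sect.~6.1]{MZ}. Tropical equivalence classes of such curves $C$ correspond bijectively to isomorphism classes of connected metric graphs $(\Gamma,l)$ with all valences at least $3$, and the principally polarized Jacobian $(\Jac C,\Theta_C)$ is $\Alb(\Gamma,l)$. The $3$-edge connected class and the connectivity of $C$ are those of its metric graph.

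\begin{cor}\label{maint}
Two tropical curves $C$ and $C'$ have isomorphic principally polarized Jacobians if and only if their $3$-edge connected classes coincide. When $C$ is $3$-connected, this happens if and only if $C$ and $C'$ are tropically equivalent.
\end{cor}

\begin{proof}
The first assertion restates Theorem~\ref{mainl}. Let $(\Gamma,l)$ and $(\Gamma',l')$ be the metric graphs of the curves, with $\Gamma$ $3$-connected, so that $\Gamma=\Gamma^3$. If the Jacobians are isomorphic, there is a cyclic bijection $E(\Gamma)\to E(\Gamma'^3)$ preserving lengths. By Theorem~\ref{whitney} it comes from an isomorphism $(\Gamma,l)\cong(\Gamma'^3,l'^3)$, and $(\Gamma'^3,l'^3)=(\Gamma',l')$ by Lemma~\ref{last}(ii). The converse is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{mainl}}

\begin{proof}
By Lemma~\ref{contract} we may replace both metric graphs by their $3$-edge connectivizations. In each graph, the forms $e^*$ are then nonzero and pairwise distinct up to sign.

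\emph{Sufficiency.} Identify the edge sets by a cyclic bijection preserving lengths. By Proposition~\ref{signs}, for suitable orientations the two graphs have the same real and integral flows. They have the same lengths, so $Q=Q'$.

\emph{Necessity.} Identify the homology spaces by an isomorphism of the tori. For $e\in E(\Gamma)$, Proposition~\ref{weights} gives
\[
w'(e^*)=w(e^*)=l(e)>0 .
\]
Hence exactly one edge $\epsilon(e)$ of $\Gamma'$ satisfies $\epsilon(e)^*=\pm e^*$, and its length is $l(e)$. Exchanging the roles of the graphs shows that $\epsilon$ is a bijection. It preserves supports of integral flows, so it is cyclic by Lemma~\ref{split}.
\end{proof}

\begin{thebibliography}{BdlHN}

\bibitem[Ami]{Ami} O. Amini, \emph{Lattice of integer flows and poset of strongly connected orientations}, arXiv:1007.2456.

\bibitem[Art]{Art} I. V. Artamkin, \emph{The discrete Torelli theorem}, Sb. Math. 197 (2006), 1109--1120.

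\bibitem[BB]{BB} I. K. Babenko, F. Balacheff, \emph{Sur la forme de la boule unit\'e de la norme stable unidimensionnelle}, arXiv:math/0502454.

\bibitem[BdlHN]{BdlHN} R. Bacher, P. de la Harpe, T. Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France 125 (1997), 167--198.

\bibitem[CV]{CV} L. Caporaso, F. Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010), 129--171; arXiv:0901.1389.

\bibitem[CKS]{CKS} L. Chua, M. Kummer, B. Sturmfels, \emph{Schottky algorithms: classical meets tropical}, Math. Comp. 88 (2019), 2541--2558.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, \emph{Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A 436 (1992), 55--68.

\bibitem[DG]{DG} Z. Dancso, S. Garoufalidis, \emph{A construction of the graphic matroid from the lattice of integer flows}, arXiv:1611.06282.

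\bibitem[DSK]{DSK} M. Dutour Sikiri\'c, M. Kummer, \emph{Iso edge domains}, arXiv:2102.11139.

\bibitem[Gre]{Gre} J. E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013), 717--750; arXiv:1103.0487.

\bibitem[KS]{KS} M. Kotani, T. Sunada, \emph{Jacobian tori associated with a finite graph and its abelian covering graphs}, Adv. in Appl. Math. 24 (2000), 89--110.

\bibitem[Man]{Man} Y. Mandelshtam, \emph{Nonnegative conorms, regular matroids, and the tropical Schottky problem}, arXiv:2608.28783.

\bibitem[MZ]{MZ} G. Mikhalkin, I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, in: Curves and abelian varieties, Contemp. Math. 465, Amer. Math. Soc., 2008, 203--230.

\bibitem[Oxl]{Oxl} J. Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[SW]{SW} Y. Su, D. G. Wagner, \emph{The lattice of integer flows of a regular matroid}, J. Combin. Theory Ser. B 100 (2010), 691--703; arXiv:0908.4071.

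\bibitem[Wat]{Wat} W. Watkins, \emph{Unimodular congruence of the Laplacian matrix of a graph}, Linear Algebra Appl. 201 (1994), 43--49.

\bibitem[Whi]{Whi} H. Whitney, \emph{2-isomorphic graphs}, Amer. J. Math. 55 (1933), 245--254.

\end{thebibliography}

\end{document}
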